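# A short proof of the passivity theorems for two-axis generator networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishizaki, Nishino and Chakrabortty showed that the electromagnetic part of a network of two-axis generators is passive only if the network is lossless. They also characterized its passive equilibria by convexity of an energy, and reduced this convexity to that of the classical model. We derive all three theorems from two elementary identities: conservation of active power and a completion of the square.

## 1. Known results and what is new

The three theorems are due to [1], with a preliminary version in [2]. I know of no other proof of them. The related literature is as follows.

- Sufficient conditions for shifted passivity follow from port-Hamiltonian models and Bregman storage functions [3, 4].
- Losses are a classical obstruction to the usual energy function [5].
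- The later paper [6] characterizes small-signal stability, a different property, using linearization, Schur complements and an inertia theorem.

The new contribution is the proof. The table compares it with that of [1].

| Step | Proof in [1] | Proof here |
|---|---|---|
| Reduced conductance matrix | Three appendix results, using real block inverses and diagonalization | The power balance (4) |
| Losslessness is necessary | Entrywise Jacobian, plus those three results | Rotational symmetry makes the losses stationary |
| Losslessness is sufficient | Entrywise Jacobian identities and the negative imaginary lemma | One partial fraction expansion |
| Largest passive set | Linearization, positive realness and a Schur complement | The identity (8) |
| Link to the classical model | A Schur complement and a singular perturbation limit | The same identity (8) |

No result of [1] is used. The energy functions and the test vector $V=\mathbf 1$ are taken from it. Condition (9) is that of Hill and Moylan [7], and the partial fractions are the Foster form of circuit theory.

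The argument also gives three refinements:

- Nonlinear passivity at a single equilibrium already forces losslessness.
- In a lossless network, flux stability does not depend on the equilibrium.
- The passive equilibria are determined exactly, including those on the boundary of the convex domain.

The proof occupies Sections 3–5. Section 6 disposes of a degenerate case and shows that the statements are sharp.

## 2. Model and statements

Write $j=\sqrt{-1}$, $\delta_{ik}=\delta_i-\delta_k$, and $^*$ for conjugate transpose.

### The model

The network has $N\ge2$ buses and admittance matrix $Y=G+jB$. Both $G$ and $\operatorname{diag}(\beta_i)-B$ are weighted graph Laplacians. The network is connected, so $Y$ is irreducible. It is *lossless* if $G=0$.

The reactances form diagonal matrices $X,X'$ with $X_i>X_i'>0$ and $\beta_iX_i'<1$. Put $D=X-X'$. The field voltages $f_i$ and the time constants $\tau_{di},\tau_{qi}$ are fixed and positive.

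The state is $z=(\delta,E)$, with $E=(E_q,E_d)\in\mathbb R^{2N}$. It determines phasors $w,V,I\in\mathbb C^N$ by
$$
w_i=(E_{qi}-jE_{di})e^{j\delta_i},\qquad w=V+jX'I,\qquad I=YV. \tag{1}
$$
Write $I_i=(I_{qi}-jI_{di})e^{j\delta_i}$. The electromagnetic subsystem of [1] has input $u\in\mathbb R^N$, output $P_i=\operatorname{Re}(\bar V_iI_i)$, and dynamics
$$
\dot\delta=u,\qquad \tau_{di}\dot E_{qi}=f_i-E_{qi}-D_iI_{di},\qquad \tau_{qi}\dot E_{di}=-E_{di}+D_iI_{qi}. \tag{2}
$$

Define real symmetric matrices by
$$
B^{\rm red}+jG^{\rm red}=-(X'+jX'YX')^{-1},\qquad \tilde B+j\tilde G=-(X+jXYX)^{-1}.
$$
The first inverse exists because the Hermitian part $X'(X'^{-1}-B)X'$ is positive definite. We assume that the second exists. This is implicit in [1], since otherwise $L_0$ and $\tilde U$ below are undefined. Theorem 2 mentions neither, and Section 6.1 removes the assumption from it.

For a lossless network, the two-axis and classical energies are
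$$
U=\tfrac12w^*(D^{-1}+X'^{-1}+B^{\rm red})w,\qquad 
\tilde U=\tfrac12\sum_{i,k}\tilde B_{ik}f_if_k\cos\delta_{ik}.
$$

### Linear notions

Write the linearization at an equilibrium $z^\star$, in deviation variables, as
$$
\tau\dot E=AE+B_\delta\delta,\qquad P=CE+L\delta,
$$
where $\tau=\operatorname{diag}(\tau_d,\tau_q)$. Let $T(s)=L+C(s\tau-A)^{-1}B_\delta$ be the transfer matrix from $\delta$ to $P$. As in [1], put
$$
\hat H=-T,\qquad H=T/s,\qquad L_0=L-CA^{-1}B_\delta,\qquad \hat A=\operatorname{diag}(D,D)^{-1}A.
$$
(We have corrected two misprints in [1]: a missing factor $\frac12$ in $U$ and a sign in $\hat A$.)

Negative imaginary (NI) and positive real (PR) have their standard meanings [1, 8]. For $\omega>0$ away from poles, they require respectively
$$
j(\hat H-\hat H^*)(j\omega)\succeq0,\qquad (H+H^*)(j\omega)\succeq0 .
$$
If $\hat H$ is stable, NI is exactly the first inequality. In that case PR is the second inequality together with a symmetric positive semidefinite residue at $0$.

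### Nonlinear notions

Let $\Gamma=z^\star+\mathbb R(\mathbf 1,0)$ be the line of uniform rotations of $z^\star$. A *storage function* at $z^\star$ is a differentiable function $S$, defined near $z^\star$, such that $S(z^\star)=0$, $S>0$ off $\Gamma$, and
$$
\dot S\le u^{\sf T}(P-P^\star)\quad\text{for all }u\in\mathbb R^N.
$$
As in the proof of passivity in [1], storage functions are local. Positive definiteness has to be taken modulo rotation, because (9) below forces $S=0$ on $\Gamma$. Call $S$ *nondegenerate* if $S\ge c\operatorname{dist}(z,\Gamma)^2$ near $z^\star$ for some $c>0$.

Let $\mathcal P$ be the set of equilibria that have a storage function. The system is *equilibrium-independent (EI) passive* over a set if that set lies in $\mathcal P$. Topological terms always refer to the set of equilibria.

### The theorems

**Theorem 1.**

(a) If $G\neq0$, the equilibria at which $\hat H$ is NI or $H$ is PR form a nowhere dense set.

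(b) If $G=0$, then at every equilibrium with $\hat H$ stable, $\hat H$ is NI, $L_0$ is symmetric, and $H$ is PR if and only if $L_0\succeq0$.

Consequently, on any nonempty open set of equilibria where $\hat H$ is stable:

- $\hat H$ is NI throughout if and only if the network is lossless.
- $H$ is PR throughout if and only if the network is lossless and $L_0=L_0^{\sf T}\succeq0$ throughout.

The set of all equilibria with $\tau^{-1}A$ Hurwitz is open, so it is covered. The necessity proof in [1] also lets the equilibrium vary, and Section 6.2 shows that this is unavoidable.

**Theorem 2.**

(a) If $\mathcal P\ne\emptyset$, the network is lossless.

(b) Suppose that it is lossless. Let $\mathcal C$ be the set of equilibria with $\nabla^2U\succeq0$, and let $\mathcal E=\operatorname{int}\mathcal C$. Then $\mathcal E\subseteq\mathcal P\subseteq\mathcal C$, so $\mathcal E$ is the largest open set over which the system is EI passive. Moreover, $\mathcal E$ is exactly the set of equilibria that have a nondegenerate storage function.

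The two inclusions are what the proof in [1] means by "largest set". Section 6.3 shows that $\mathcal P$ can contain boundary points of $\mathcal C$.

**Theorem 3.** In a lossless network, at every equilibrium, $L_0=\nabla^2\tilde U(\delta^\star)$ and
$$
\nabla^2U(z^\star)\succeq0\iff \hat A\preceq0\ \text{ and }\ \nabla^2\tilde U(\delta^\star)\succeq0 .
$$
The eigenvalues of $\hat A$ do not depend on the equilibrium.

Taking interiors gives Theorem 3 of [1].

## 3. Circuit identities

Let $a=V+jXI=w+jDI$ be the voltage behind the synchronous reactances. Since $a=(X+jXYX)X^{-1}V$, we have $X^{-1}V=-(\tilde B+j\tilde G)a$. The analogous formula holds for $w$ and $X'$. Hence
$$
jI=(X^{-1}+\tilde B+j\tilde G)a=(X'^{-1}+B^{\rm red}+jG^{\rm red})w. \tag{3}
$$

Reactances absorb no active power: $P_i=\operatorname{Re}(\bar w_iI_i)=\operatorname{Re}(\bar a_iI_i)$. Summing over $i$ and using (3), the total loss is
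$$
\boxed{\ \ell:=\mathbf 1^{\sf T}P=V^*GV=w^*G^{\rm red}w=a^*\tilde Ga.\ } \tag{4}
$$
Thus $G$, $G^{\rm red}$ and $\tilde G$ are congruent. All three are positive semidefinite, and they vanish together.

Put $Z=D^{-1}+X'^{-1}+B^{\rm red}+jG^{\rm red}$. Substituting each form of (3) into $a=w+jDI$ gives
$$
a=DZw,\qquad Z^{-1}=DX'X^{-1}-D(\tilde B+j\tilde G)D. \tag{5}
$$

The two flux equations in (2) combine into
$$
\tau_{di}\dot E_{qi}-j\tau_{qi}\dot E_{di}=f_i-a_ie^{-j\delta_i}. \tag{6}
$$
Since $Z$ is invertible, so is $A$, and each $\delta$ carries exactly one equilibrium $(\delta,E^0(\delta))$. It is characterized by $a=a^0(\delta):=(f_ie^{j\delta_i})_i$. The map $E^0$ is smooth and invariant under uniform rotation.

We shall use two simple facts.

- **(I)** The matrix $\tilde B+j\tilde G$ is irreducible, because the inverse of a block diagonal matrix is block diagonal.
- **(F)** If $\sum_{i<k}\alpha_{ik}\cos\delta_{ik}$ is constant on a ball, then every $\alpha_{ik}=0$. This follows from analyticity and uniqueness of Fourier coefficients.

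## 4. Energy and transfer functions

### Completing the square

Let $G=0$. Then $Z$ is real symmetric and $U=\frac12w^*Zw$. Put
$$
F=U-\sum_i f_iE_{qi}/D_i,\qquad \Theta=\operatorname{diag}(D,D)^{-1}\tau\succ0 .
$$
The functions $F$ and $U$ have the same Hessian. By (5) and (1),
$$
dU=\operatorname{Re}(dw^*D^{-1}a),\qquad dw_i=jw_i\,d\delta_i+(dE_{qi}-j\,dE_{di})e^{j\delta_i}.
$$
With $a=w+jDI$ and (6), this gives
$$
\nabla_\delta F=P,\qquad \nabla_EF=-\Theta\dot E. \tag{7}
$$

In particular, $Q(\delta):=\nabla_E^2F$ equals $-\hat A$. For fixed $\delta$, the map $E\mapsto w$ is a real-linear isometry. So $Q(\delta)$ has the eigenvalues of the constant matrix $Z$, each taken twice.

With $x=D^{-1}a^0(\delta)$ we have
$$
F=\tfrac12w^*Zw-\operatorname{Re}(w^*x)=\tfrac12(w-Z^{-1}x)^*Z(w-Z^{-1}x)-\tfrac12x^*Z^{-1}x .
$$
Here $Z^{-1}x$ is the phasor of $E^0(\delta)$. By (5), $-\frac12x^*Z^{-1}x$ is $\tilde U(\delta)$ plus a constant. Therefore
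$$
\boxed{\ F(\delta,E)=\tilde U(\delta)+\tfrac12\big(E-E^0(\delta)\big)^{\sf T}Q(\delta)\big(E-E^0(\delta)\big)+\text{const}.\ } \tag{8}
$$

### Proof of Theorem 3

By (8), the Hessian of $F$ at an equilibrium, evaluated on a direction $(\xi,\eta)$, is
$$
\xi^{\sf T}\nabla^2\tilde U\,\xi+\zeta^{\sf T}Q\zeta,\qquad \zeta=\eta-(\partial_\delta E^0)\xi .
$$
Since $\xi$ and $\zeta$ vary independently and $Q=-\hat A$, the equivalence follows. The eigenvalues of $Q$ were found above.

Finally, $L_0$ is the Jacobian of $P(\delta,E^0(\delta))$. By (7) and (8), this function equals $\nabla\tilde U(\delta)$. ∎

### Proof of Theorem 1(b)

By (7), $L$ is symmetric and the linearized flux equation is $\Theta\dot E=-QE-C^{\sf T}\delta$. Diagonalizing the symmetric matrix $\Theta^{-1/2}Q\Theta^{-1/2}$ gives
$$
\hat H=-L+C(s\Theta+Q)^{-1}C^{\sf T}=-L+\sum_\lambda\frac{R_\lambda}{s+\lambda},
\qquad
H=\frac{L_0}{s}+\sum_\lambda\frac{R_\lambda}{\lambda(s+\lambda)} .
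$$
Here $\lambda$ runs over the distinct eigenvalues, which are real and nonzero, and each $R_\lambda$ is real symmetric and positive semidefinite. Stability means that only terms with $\lambda>0$ occur.

Since $L_0=L-\sum R_\lambda/\lambda$ is symmetric, at $s=j\omega$ with $\omega>0$ we get
$$
j(\hat H-\hat H^*)=\omega(H+H^*)=\sum_\lambda\frac{2\omega R_\lambda}{\omega^2+\lambda^2}\succeq0 .
$$
So $\hat H$ is NI, and $H$ is PR exactly when its residue $L_0$ is positive semidefinite. ∎

### Proof of Theorem 1(a)

Now let $G$ be arbitrary. Suppose that the equilibria at which $\hat H$ is NI or $H$ is PR are dense in some ball of angles $\delta$. We show that $G=0$.

A uniform rotation changes neither $\dot E$ nor $P$, so $T(s)\mathbf 1=0$. Either of the two properties implies that $M=j(T^*-T)(j\omega)\succeq0$ for almost all $\omega>0$. Since $\mathbf 1^{\sf T}M\mathbf 1=0$, we get $M\mathbf 1=0$, and hence
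$$
\mathbf 1^{\sf T}T(s)\equiv0 .
$$

But $\mathbf 1^{\sf T}T$ is the transfer function from $\delta$ to the loss $\ell$. Its value at $s=0$ is the gradient of the steady-state loss, which by (4) is $\sum_{i,k}\tilde G_{ik}f_if_k\cos\delta_{ik}$. This gradient therefore vanishes on the ball. By (F), $\tilde G=\operatorname{diag}(g_i)$, and $g_i\ge0$.

Taking $V=\mathbf 1$ in (4) gives
$$
0=\sum_i g_i(1-\beta_iX_i)^2 .
$$
So $\tilde G=0$, and hence $G=0$, unless $\beta_iX_i=1$ for some $i$.

*The resonant case.* If some $\beta_iX_i=1$, we use the next order in $s$. By (4) and (6),
$$
\ell=\sum_ig_if_i^2-2\dot m+O(|\dot E|^2),\qquad m=\sum_ig_i\tau_{di}f_iE_{qi}.
$$
So the transfer function from $\delta$ to $m$ also vanishes, and the steady-state value of $m$ is constant on the ball. At equilibria, (5) gives
$$
f_iE_{qi}=\operatorname{Re}(\bar a_iw_i)=\text{const}-D_i\sum_k\tilde B_{ik}f_if_k\cos\delta_{ik}.
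$$
By (F), $(g_i\tau_{di}D_i+g_k\tau_{dk}D_k)\tilde B_{ik}=0$ for $i\ne k$. By (I), each $i$ has some $k\neq i$ with $\tilde B_{ik}\ne0$. Thus again every $g_i=0$. ∎

## 5. Proof of Theorem 2

The dissipation inequality is affine in $u$, so it is equivalent to
$$
\nabla_\delta S=P-P^\star,\qquad \nabla_ES\cdot\dot E\le0. \tag{9}
$$

**(a)** By (9), for each fixed $E$ the smooth field $P$ is a gradient in $\delta$ near $z^\star$. Since $P_i=\operatorname{Im}(\bar w_i(Zw)_i)$, for $i\neq k$ we have
$$
0=\partial_{\delta_k}P_i-\partial_{\delta_i}P_k=-2G^{\rm red}_{ik}\operatorname{Im}(\bar w_iw_k).
$$
Here $w$ ranges over an open subset of $\mathbb C^N$, so $G^{\rm red}$ is diagonal. Taking $V=\mathbf 1$ in (4) gives $\sum_iG_{ii}^{\rm red}(1-\beta_iX_i')^2=0$. Hence $G^{\rm red}=0$, and so $G=0$.

**(b)** Let
$$
\tilde W(\delta)=\tilde U(\delta)-\tilde U(\delta^\star)-\nabla\tilde U(\delta^\star)\cdot(\delta-\delta^\star).
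$$
We first prove an exact criterion:
$$
z^\star\in\mathcal P\iff Z\succ0\ \text{ and }\ \tilde W>0\text{ near }\delta^\star\text{ off the line }\delta^\star+\mathbb R\mathbf 1. \tag{10}
$$

Suppose that the right side holds, and put
$$
W=\tilde W+\tfrac12(E-E^0)^{\sf T}Q(E-E^0).
$$
This function is positive off $\Gamma$ near $z^\star$. By (8) it equals $F-F(z^\star)-P^\star\cdot(\delta-\delta^\star)$, so by (7) it satisfies (9).

Conversely, let $S$ be any storage function, and set $u=0$. Then $S(\delta^\star,\cdot)$ is a Lyapunov function for the linear flow $\Theta\dot E=-Q(E-E^\star)$. So $Q$ has no negative eigenvalue, and since $Z$ is invertible, $Z\succ0$.

For every nearby $\delta$, the flux therefore converges to $E^0(\delta)$ while $S$ does not increase. Thus $E^0(\delta)$ is a local minimum of $S(\delta,\cdot)$, and $\nabla_ES=0$ there. By (9) and the chain rule, $S(\delta,E^0(\delta))$ has gradient $P(\delta,E^0(\delta))-P^\star=\nabla\tilde W$. Hence
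$$
S(\delta,E^0(\delta))=\tilde W(\delta). \tag{11}
$$
This proves (10).

By (10) and Theorem 3, $\mathcal P\subseteq\mathcal C$. The formula for $W$, together with (11), also shows that a nondegenerate storage function exists if and only if
$$
Z\succ0\quad\text{and}\quad\nabla^2\tilde U(\delta^\star)\text{ is positive definite on }\mathbf 1^\perp. \tag{12}
$$

It remains to show that (12) describes $\mathcal E$. The condition is open, and $\nabla^2\tilde U\,\mathbf 1\equiv0$. So (12) implies $z^\star\in\mathcal E$ by Theorem 3.

Conversely, let $z^\star\in\mathcal E$. Then $Z\succ0$ and $\nabla^2\tilde U\succeq0$ near $\delta^\star$. For $v\in\ker\nabla^2\tilde U(\delta^\star)$, put
$$
q(\delta)=v^{\sf T}\nabla^2\tilde U(\delta)v=-\sum_{i<k}\tilde B_{ik}f_if_k(v_i-v_k)^2\cos\delta_{ik}.
$$
On a ball around $\delta^\star$ we have $q\ge0=q(\delta^\star)$ and $\sum_i\partial_{\delta_i}^2q=-2q\le0$. A superharmonic function with an interior minimum is constant. By (F), $v_i=v_k$ whenever $\tilde B_{ik}\ne0$, and then (I) gives $v\in\mathbb R\mathbf 1$. This is (12). ∎

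## 6. Complements

### 6.1 Theorem 2 when $X+jXYX$ is singular

The proofs of Theorem 2(a) and of (7) do not use this inverse. For part (b), we show that $\mathcal P=\mathcal C=\emptyset$.

Since $DZw=(X+jXYX)X^{-1}V$, there is $n\ne0$ with $Zn=0$. Let $\eta(\delta)\in\mathbb R^{2N}$ be the flux vector with phasor $n$. By (7),
$$
\eta^{\sf T}\Theta\dot E=-\eta^{\sf T}\nabla_EF=\operatorname{Re}\big(n^*D^{-1}a^0(\delta)\big)=:\varphi(\delta).
$$
Given an equilibrium, multiply $n$ by a phase so that $\nabla\varphi(\delta^\star)\neq0$. There $Q\eta=0$ while $C\eta=-\nabla\varphi\neq0$, so $\nabla^2U\not\succeq0$.

With $u=0$, the flux also drifts to infinity for suitable $\delta$ arbitrarily near $\delta^\star$. A storage function would prevent this. For small $r$ and $\delta$ close to $\delta^\star$, it would satisfy $S(\delta,E^\star)<\min_{|E-E^\star|=r}S(\delta,E)$.

### 6.2 One equilibrium does not suffice in Theorem 1

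Take two buses joined by the lossy impedance $2+2j$. Let $\beta_i=0$, $X_i=2$ and $X_i'=f_i=\tau_{di}=\tau_{qi}=1$. At $\delta^\star=0$ we have $V=\mathbf 1$ and $I=0$. By symmetry $T=t(s)\Pi$, where $\Pi$ is the orthogonal projector onto $(1,-1)$.

For real $s>0$, antisymmetric deviations satisfy
$$
(1+2j)I=j\delta-\frac{jI}{s+1},\qquad P=\operatorname{Re}I.
$$
Therefore
$$
t(s)=\frac{2s^2+5s+3}{5s^2+14s+10},\qquad 
\operatorname{Im}t(j\omega)=\frac{\omega(8+3\omega^2)}{|10-5\omega^2+14j\omega|^2}.
$$
At this equilibrium $\hat H$ is stable and NI, and $H$ is PR, although $G\ne0$.

### 6.3 The set $\mathcal P$ can be larger than $\mathcal E$

We couple twisted cycles, an idea used for Kuramoto networks in [9].

Let $\Lambda$ be the Laplacian of a complete graph with positive weights $\kappa_{ik}$. Take $G=0$, $\beta_i=0$, $X_i=f_i=1$, $X_i'=\frac12$ and $-B=(\mathrm{Id}-\epsilon\Lambda)^{-1}-\mathrm{Id}$. For small $\epsilon>0$, the matrix $-B$ is a Laplacian, $Z\succ0$ by (5), and
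$$
\tilde U=\text{const}-\epsilon\sum_{i<k}\kappa_{ik}\cos\delta_{ik}.
$$

Use buses $(p,k)\in\{1,2,3\}\times\mathbb Z_5$, forming three pentagons. Give their sides a large weight and their diagonals weight $1$. For $p<p'$, join $(p,k)$ to $(p',l)$ with weight $3+\gamma_{pp'}\cos\frac{2\pi(k-l)}5$, where $\gamma_{12}=\gamma_{23}=2$ and $\gamma_{13}=-1$.

Write $\delta_{p,k}=2\pi k/5+t_p+y_{p,k}$ with $\sum_ky_{p,k}=0$, and let $\delta^\star$ be the point $t=y=0$. Cyclic symmetry gives $\nabla_y\tilde U(t,0)=0$. The large side weights give $\nabla_y^2\tilde U\succ0$ near $\delta^\star$, since $\cos(2\pi/5)>0$. Direct summation gives
$$
\tilde W(t,0)=\tfrac{25\epsilon}{4}\,\big|e^{jt_1}-2e^{jt_2}+e^{jt_3}\big|^2 .
$$
Near $0$, this is positive unless $t_1=t_2=t_3$, and it vanishes to fourth order along $(1,0,-1)$. So the criterion (10) holds while (12) fails, and $z^\star\in\mathcal P\setminus\mathcal E$.
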